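# ON THE FINITENESS OF SURJECTIVE ENDOMORPHISMS OF COMPACT COMPLEX SPACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. A surjective endomorphism of a projective variety or of a compact Kähler manifold is finite. We show that this fails for normal compact complex spaces, and for proper algebraic spaces, in every dimension at least three. The basic example is a Moishezon threefold with one singular point. We also prove that a surjective endomorphism of an arbitrary compact complex manifold is finite unless it contracts a rational curve which is homologous to zero.

## 1. INTRODUCTION

Let $X$ be a compact Kähler manifold and $f:X\to X$ a surjective holomorphic map. Then

1. $f^*$ is bijective on $H^*(X,\mathbb R)$, and
2. $f$ is finite.

The second statement follows from the first: a Kähler class is a pull-back under $f$, so it has degree zero on every positive-dimensional component of a fibre. The same argument, applied to the Néron–Severi group, works for singular projective varieties. This finiteness is the first step in the classification of varieties with non-invertible endomorphisms, see [4], [6], [7].

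The argument says nothing when no positive class is available, and one is led to ask whether every surjective endomorphism of an irreducible compact complex space is finite. To our knowledge this question has been open, even for Moishezon spaces. We answer it in the negative.

**Theorem 1.** *There exist a normal compact Moishezon threefold $X$, a point $x_0\in X$ and a surjective holomorphic map $f:X\to X$ with the following properties.*

1. *The fibre $f^{-1}(x_0)$ has dimension one.*
2. *$X\setminus\{x_0\}$ is smooth, and $f$ is an unramified covering of degree $16$ over it.*
3. *The union of the curves contracted by the iterates of $f$ is dense in $X$.*
4. *$X$ contains no rational curve.*

By Artin's theorem [3], compact Moishezon spaces and their holomorphic maps come from proper algebraic spaces and their morphisms. Taking products with projective spaces we obtain the following.

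**Corollary 1.** *For every $n\ge3$ there is a normal irreducible proper algebraic space of dimension $n$ over $\mathbb C$ with a surjective endomorphism which is not finite.*

The dimension cannot be lowered.

**Theorem 2.** *Every surjective endomorphism of an irreducible reduced compact complex space of dimension at most two is finite.*

For manifolds we prove a positive result, which needs no assumption on the dimension, on metrics or on meromorphic functions.

**Theorem 3.** *Let $X$ be a connected compact complex manifold and $f:X\to X$ a surjective holomorphic map. Let $E$ be the union of the positive-dimensional components of the fibres of $f$.*

*Then $E$ has codimension at least two. If $E$ is not empty, then $f$ contracts a rational curve, and the class of this curve in $H_2(X,\mathbb Q)$ is zero.*

**Corollary 2.** *Let $X$ be a connected compact complex manifold in which no rational curve is homologous to zero over $\mathbb Q$. Then every surjective endomorphism of $X$ is finite. In particular this holds if $X$ contains no rational curve.*

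By part 4 of theorem 1, the corollary is false for normal spaces with one singular point. We do not settle the question for all manifolds: those containing rational curves homologous to zero are not covered.

The closest earlier result outside the Kähler setting which we know is due to Bharali and Biswas [5]. It implies that a holomorphic self-map of degree one of a compact complex manifold is biholomorphic. Like them we compare Picard groups by means of the exponential sequence. For theorem 1 we contract a curve in one of Kuga's families of abelian surfaces [12]. The idea of obtaining non-projective spaces by contracting curves in projective manifolds goes back to Grauert [8] and Hironaka. The point here is that the curve is mapped to itself by an étale endomorphism, while its inverse image has further components.

## 2. Preparations

We list the results from the literature on which the proofs depend. Complex spaces are reduced. A rational curve is the image of a non-constant holomorphic map from $\mathbb P^1$. The upper half-plane is denoted by $\mathbb H$.

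**Theorem 4.** *(see [11], Ch. 5) Let $\Lambda\subset M_2(\mathbb R)$ be a lattice which is also a subring with unit, and assume that $\Lambda\otimes\mathbb Q$ is a division algebra. Then $\Lambda\cap SL_2(\mathbb R)$ is a discrete cocompact subgroup of $SL_2(\mathbb R)$.*

**Theorem 5.** *(Kuga, [12]) Let $\Lambda$ be as above and let $\Gamma\subset\Lambda\cap SL_2(\mathbb R)$ be a torsion-free subgroup of finite index. Then the total space of the associated family of abelian surfaces over $\mathbb H/\Gamma$ is projective.*

This family is written out in section 3.

**Theorem 6.** *(Grauert, [8]) Let $S$ be a connected compact analytic subset of positive dimension in a complex manifold $Y$. Assume that on a neighbourhood of $S$ there is a smooth function $\varphi\ge0$ which vanishes exactly on $S$ and is strictly plurisubharmonic outside $S$.*

*Then there is a proper holomorphic map $\pi$ from $Y$ onto a normal complex space which maps $S$ to a point and maps $Y\setminus S$ biholomorphically onto the complement of that point.*

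**Theorem 7.** *(Mumford, Grauert, [13], [8]) The curves contracted by a bimeromorphic morphism from a smooth compact surface to a normal surface have a negative definite intersection matrix.*

**Theorem 8.** *(Artin, [1], [2]) Every germ of a normal complex space with an isolated singularity is isomorphic to a germ of a normal algebraic variety.*

**Theorem 9.** *(Hacon–McKernan, [9]) Let $W$ be a normal quasi-projective variety with canonical singularities and $\rho:Z\to W$ a projective resolution. Then any two points in a fibre of $\rho$ are joined by a chain of rational curves in that fibre.*

We also use Hironaka's resolution of singularities and elimination of indeterminacies (see [10]). By the latter, a meromorphic map from a manifold becomes holomorphic, over a neighbourhood of a given compact set, after finitely many blow-ups with smooth centres.

## 3. A torus bundle with an exceptional section

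Let
$$I=\begin{pmatrix}\sqrt3&0\\0&-\sqrt3\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad \Lambda=\mathbb Z+\mathbb ZI+\mathbb ZJ+\mathbb ZIJ .$$
Since $I^2=3$, $J^2=-1$ and $IJ=-JI$, the lattice $\Lambda\subset M_2(\mathbb R)$ is a ring. We have
$$\det(x_1+x_2I+x_3J+x_4IJ)=x_1^2+x_3^2-3(x_2^2+x_4^2).$$
If this vanishes for integers $x_i$, then $3$ divides $x_1$ and $x_3$, and consequently also $x_2$ and $x_4$. By descent all $x_i$ are zero. Thus $\Lambda\otimes\mathbb Q$ is a division algebra.

By theorem 4 and Selberg's lemma, $\Lambda\cap SL_2(\mathbb R)$ has a torsion-free subgroup $\Gamma$ of finite index. It acts freely on $\mathbb H$, and $C=\mathbb H/\Gamma$ is a compact Riemann surface.

For $\tau\in\mathbb H$ let $v(\tau)$ be the column vector $(\tau,1)^t$. For $\lambda\in\Lambda$ and $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma$ define automorphisms of $\mathbb H\times\mathbb C^2$ by
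$$t_\lambda(\tau,z)=(\tau,\;z+\lambda v(\tau)),\qquad \gamma(\tau,z)=\Big(\frac{a\tau+b}{c\tau+d},\;\frac z{c\tau+d}\Big).$$
From $\gamma v(\tau)=(c\tau+d)\,v(\gamma\tau)$ we get $\gamma t_\lambda\gamma^{-1}=t_{\lambda\gamma^{-1}}$. Hence these maps define an action of $\Lambda\rtimes\Gamma$.

The map $(\tau,u)\mapsto(\tau,uv(\tau))$ is a diffeomorphism from $\mathbb H\times M_2(\mathbb R)$ to $\mathbb H\times\mathbb C^2$. In the coordinates $(\tau,u)$ the action reads
$$t_\lambda(\tau,u)=(\tau,u+\lambda),\qquad \gamma(\tau,u)=(\gamma\tau,u\gamma^{-1}).\tag{1}$$
Therefore it is free and properly discontinuous, and
$$Y=(\mathbb H\times\mathbb C^2)/(\Lambda\rtimes\Gamma)$$
is a compact complex threefold. As a real manifold, $Y$ is a flat bundle over $C$ with fibre $M_2(\mathbb R)/\Lambda$. It is the family of theorem 5, so it is projective. Let $S\simeq C$ be its zero section, i.e. the image of $\mathbb H\times\{0\}$.

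**Lemma 1.** *The curve $S\subset Y$ satisfies the assumption of theorem 6.*

*Proof.* Let $N=(\mathbb H\times\mathbb C^2)/\Gamma$. This is a vector bundle over $C$. The natural map $N\to Y$ is locally biholomorphic and maps the compact zero section of $N$ bijectively onto $S$. Hence it identifies a neighbourhood of the zero section with a neighbourhood of $S$, and it suffices to define $\varphi$ on $N$. Put
$$\varphi(\tau,z)=\frac{|z_1|^2+|z_2|^2}{\operatorname{Im}\tau}.$$
This function is $\Gamma$-invariant, because $\operatorname{Im}\gamma\tau=|c\tau+d|^{-2}\operatorname{Im}\tau$. It vanishes exactly for $z=0$.

The function $h=-\log\operatorname{Im}\tau$ is strictly subharmonic on $\mathbb H$, and $\varphi=e^h|z|^2$. With $\eta_k=dz_k+z_k\partial h$ we obtain
$$i\partial\bar\partial\varphi=e^h\big(i\eta_1\wedge\bar\eta_1+i\eta_2\wedge\bar\eta_2+|z|^2\,i\partial\bar\partial h\big).$$
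Since $\eta_1,\eta_2,d\tau$ form a coframe, this form is positive definite for $z\ne0$. □

**Lemma 2.** *For every integer $m\ge2$ the map $(\tau,z)\mapsto(\tau,mz)$ induces an unramified holomorphic covering $\mu_m:Y\to Y$ of degree $m^4$. The set $\mu_m^{-1}(S)$ is the disjoint union of $S$ and a non-empty compact curve $S_m$. The union of the curves $S_{2^k}$, $k\ge1$, is dense in $Y$.*

*Proof.* The map commutes with $\Gamma$ and conjugates $t_\lambda$ to $t_{m\lambda}$, so it descends to $Y$. In the description (1), $\mu_m$ is multiplication by $m$ on every fibre $M_2(\mathbb R)/\Lambda$. Thus it is a covering of degree $m^4$.

The set $\mu_m^{-1}(S)$ is an unramified covering of $C$ with fibre $\frac1m\Lambda/\Lambda$, and $S$ is one of its connected components. The union $S_m$ of the other components has degree $m^4-1$ over $C$. The last assertion holds because $\mathbb Z[\frac12]\Lambda$ is dense in $M_2(\mathbb R)$. □

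## 4. The construction of the endomorphism

*Proof of theorem 1.* By lemma 1 and theorem 6 there is a contraction $\pi:Y\to X$ of $S$ to a point $x_0$. The space $X$ is compact, normal, and smooth outside $x_0$. It is bimeromorphic to the projective manifold $Y$, hence Moishezon.

Since $\mu_2(S)=S$, the map $\pi\circ\mu_2$ is constant on the fibres of $\pi$. Hence there is a continuous map $f:X\to X$ with
$$f\circ\pi=\pi\circ\mu_2 .$$
It is holomorphic outside $x_0$, and therefore everywhere, because $X$ is normal. It is surjective because $\pi$ and $\mu_2$ are. For every $k\ge1$ lemma 2 gives
$$(f^k)^{-1}(x_0)=\pi\big(\mu_{2^k}^{-1}(S)\big)=\{x_0\}\sqcup\pi(S_{2^k}).$$
The curve $S_{2^k}$ lies in $Y\setminus S$, where $\pi$ is injective. So $\pi(S_{2^k})$ is a curve, and the union of these curves is dense. This proves 1 and 3.

Over $X\setminus\{x_0\}$ the map $f$ is identified with $\mu_2:Y\setminus\mu_2^{-1}(S)\to Y\setminus S$. This proves 2.

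Finally, a non-constant holomorphic map $\mathbb P^1\to X$ would lift to a meromorphic, hence holomorphic, map $\mathbb P^1\to Y$. This would lift further to the universal covering $\mathbb H\times\mathbb C^2$, which is impossible. □

## 5. Surfaces

*Proof of theorem 2.* Only dimension two needs an argument. A surjective endomorphism lifts to the normalization, and it is finite if the lift is finite. So let $X$ be a normal surface, and let $\rho:\tilde X\to X$ be a resolution.

Let $\mathcal E_k$ be the set of irreducible curves contracted by $f^k$. It is finite, since $f^k$ is generically finite. Clearly $\mathcal E_0=\emptyset$ and $\mathcal E_k\subset\mathcal E_{k+1}$.

Assume that $f$ is not finite, i.e. $\mathcal E_1\ne\emptyset$. Let $D\in\mathcal E_k\setminus\mathcal E_{k-1}$. The proper analytic subset $f^{-1}(D)$ is mapped onto $D$, so it contains an irreducible curve $D'$ with $f(D')=D$. Then $D'\in\mathcal E_{k+1}\setminus\mathcal E_k$. By induction $\mathcal E_k$ has at least $k$ elements.

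On the other hand, the strict transforms in $\tilde X$ of the curves in $\mathcal E_k$ are contracted by the bimeromorphic part of the Stein factorization of $f^k\circ\rho$. By theorem 7 their classes in $H^2(\tilde X,\mathbb Q)$ are linearly independent. Hence $k\le b_2(\tilde X)$ for all $k$, a contradiction. □

## 6. Manifolds

Throughout this section $X$ is a connected compact complex manifold of dimension $n$ and $f:X\to X$ is a surjective holomorphic map. Thus $f$ is generically finite, of some degree $d\ge1$.

### 6.1. Line bundles.

**Lemma 3.** *The map $f^*$ is bijective on $H^q(X,\mathbb Q)$ and on $H^q(X,\mathcal O)$ for all $q$.*

*Proof.* Let $\alpha$ be a non-zero class. By Poincaré duality, resp. Serre duality, there is a class $\beta$ in $H^{2n-q}(X,\mathbb Q)$, resp. $H^{n-q}(X,\Omega^n)$, with $\int_X\alpha\wedge\beta\ne0$. Then
$$\int_Xf^*\alpha\wedge f^*\beta=d\int_X\alpha\wedge\beta\neq0 .$$
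So $f^*$ is an injective endomorphism of a finite-dimensional vector space. □

**Proposition 1.** *For every holomorphic line bundle $M$ on $X$ there are an integer $m\ge1$ and a holomorphic line bundle $L$ with $M^{\otimes m}\simeq f^*L$.*

*Proof.* Tensoring the exponential cohomology sequence with $\mathbb Q$ gives an exact sequence
$$H^1(X,\mathbb Q)\to H^1(X,\mathcal O)\to \operatorname{Pic}(X)\otimes\mathbb Q\to H^2(X,\mathbb Q)\to H^2(X,\mathcal O)$$
which is compatible with $f^*$. By lemma 3 and the five lemma, $f^*$ is bijective on $\operatorname{Pic}(X)\otimes\mathbb Q$. □

### 6.2. Rational curves in exceptional sets.

**Proposition 2.** *Let $\sigma:V\to W$ be a proper bimeromorphic morphism from a connected complex manifold to a normal complex space, which is biholomorphic over the complement of a point $w$. Assume that $F=\sigma^{-1}(w)$ has positive dimension and that $K_V^{\otimes m}$ is trivial for some $m\ge1$.*

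*Then $F$ contains a rational curve.*

*Proof.* We may shrink $W$ around $w$. By theorem 8 we may thus regard $W$ as an open subset of a normal affine variety $W_0$ which is smooth outside $w$. Choose a projective resolution of $W_0$, and let $\rho:Z\to W$ be its restriction over $W$. Consider the bimeromorphic map
$$g=\sigma^{-1}\circ\rho:Z\dashrightarrow V .$$

**Claim 1.** *$W_0$ has canonical singularities.*

*Proof.* Let $\theta$ be a nowhere vanishing section of $K_V^{\otimes m}$. It trivializes the $m$-th power of the canonical bundle of $W\setminus\{w\}$. Since $W$ is normal of dimension at least two, $\theta$ generates the reflexive sheaf $\mathcal O(mK_W)$. Local freeness of a coherent algebraic sheaf can be tested analytically, so $mK_{W_0}$ is Cartier.

The map $g$ is holomorphic outside a subset of codimension at least two in the manifold $Z$. Hence $g^*\theta$ extends holomorphically to $Z$. This says that all discrepancies are non-negative. □

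Now assume that $F$ contains no rational curve. Then every holomorphic map from a projective space to a fibre of $\sigma$ is constant.

**Claim 2.** *The map $g$ is holomorphic.*

*Proof.* After shrinking $W$ there is a sequence of blow-ups with smooth centres
$$Z_r\to Z_{r-1}\to\dots\to Z_0=Z$$
such that $g$ lifts to a holomorphic map $g_r:Z_r\to V$ over $W$. Each fibre of $Z_r\to Z_{r-1}$ is a point or a projective space, and $g_r$ maps it into a fibre of $\sigma$. Therefore $g_r$ is constant on these fibres and descends to a holomorphic map on $Z_{r-1}$. The claim follows by descending induction. □

The map $g$ is proper and has dense image, so it is surjective. Hence $g(\rho^{-1}(w))=F$. By claim 1 and theorem 9, any two points of $\rho^{-1}(w)$ are joined by a chain of rational curves in $\rho^{-1}(w)$. By our assumption $g$ is constant on each of these curves. Thus $F$ is a point, a contradiction. □

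### 6.3. Proof of theorem 3.

Let
$$X\xrightarrow{\ \pi\ }X'\xrightarrow{\ \nu\ }X$$
be the Stein factorization of $f$. Then $X'$ is normal, $\nu$ is finite, and $\pi$ is bimeromorphic with connected fibres and $\pi_*\mathcal O_X=\mathcal O_{X'}$. The set $E$ is the union of the positive-dimensional fibres of $\pi$. It is a proper analytic subset of $X$, and $\pi$ is biholomorphic over the complement of $B=\pi(E)$. If $E\neq\emptyset$, then $\dim B\le\dim E-1\le n-2$.

Proposition 1 has the following consequence.

$(*)$ *For every line bundle $M$ on $X$, every point of $X'$ has a neighbourhood $U$ such that a positive power of $M$ is trivial on $\pi^{-1}(U)$.*

**Claim 3.** *$E$ contains no hypersurface.*

*Proof.* Suppose that $D\subset E$ is a hypersurface. Apply $(*)$ to $\mathcal O(D)$ at a point of $\pi(D)$. We obtain a holomorphic function on $\pi^{-1}(U)$ whose zero set is $D\cap\pi^{-1}(U)$. It descends to a holomorphic function on $U$ with zero set $\pi(D)\cap U$. This set is non-empty and has codimension at least two, which is impossible for the zero set of one function. □

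Assume from now on that $E\ne\emptyset$. We cut $X$ down so that proposition 2 applies.

Let $s=\dim B$, and choose a point at which $B$ is smooth of dimension $s$. Choose a neighbourhood $U$ of this point in $X'$ and a holomorphic map $t:U\to\mathbb C^s$ whose restriction to $B\cap U$ is an open embedding. By $(*)$ we may assume that $K_X^{\otimes m}$ is trivial on $\pi^{-1}(U)$ for some $m\geq 1$.

Apply Sard's theorem to $t\circ\pi$ on $\pi^{-1}(U)$ and on the smooth strata of $E\cap\pi^{-1}(U)$. It yields a point $c\in t(B\cap U)$ such that

1. $c$ is a regular value of $t\circ\pi$, and
2. $E\cap(t\circ\pi)^{-1}(c)$ has dimension at most $n-2-s$.

For $s=0$ both conditions hold trivially.

Let $x$ be the unique point of $B\cap U$ with $t(x)=c$, and let $F=\pi^{-1}(x)$. This set is connected and has positive dimension. Let $V$ be the connected component of $(t\circ\pi)^{-1}(c)$ containing $F$. Then $V$ is a closed submanifold of $\pi^{-1}(U)$ of dimension $n-s$. We have $V\cap E=F$, and $F\ne V$ by condition 2.

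The normal bundle of $V$ is trivialized by $t\circ\pi$. Hence $K_V\simeq K_X|_V$, and $K_V^{\otimes m}$ is trivial.

The map $\pi|_V:V\to U$ is proper. It maps $F$ to $x$, and all its other non-empty fibres are points. Its Stein factorization therefore gives a proper bimeromorphic morphism $\sigma:V\to W$ onto a normal space, which contracts $F$ to a point and is biholomorphic elsewhere. By proposition 2, $F$ contains a rational curve $R$.

This curve is contracted by $f$, so $f_*[R]=0$ in $H_2(X,\mathbb Q)$. By lemma 3 and duality, $f_*$ is bijective on $H_2(X,\mathbb Q)$. Hence $[R]=0$. □

## 7. Examples

1. Let $X$ and $f$ be as in theorem 1. Then $f\times\dots\times f$ is a surjective endomorphism of $X^k$ with a fibre of dimension $k$. Thus fibres of surjective endomorphisms of normal Moishezon spaces can have any dimension.

2. We can see which step of section 6 fails for this threefold. The form $d\tau\wedge dz_1\wedge dz_2$ is invariant under $\Lambda$ and is multiplied by $(c\tau+d)^{-4}$ under $\gamma$. Hence $K_Y$ is the pull-back of $K_C^{\otimes2}$ and has positive degree on $S$. If a multiple of $K_X$ were Cartier, its pull-back to $Y$ would be the same multiple of $K_Y$, because $S$ has codimension two. It would then have degree zero on $S$. So no positive multiple of $K_X$ is Cartier.

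3. Let $X$ be a compact complex manifold with a holomorphic affine connection. For a holomorphic map $u:\mathbb P^1\to X$ the bundle $u^*TX$ carries a holomorphic connection and is therefore trivial. Hence $du:\mathcal O(2)\to u^*TX$ vanishes, and $u$ is constant. By corollary 2 every surjective endomorphism of $X$ is finite, whether or not it preserves the connection. The same conclusion holds for every compact complex manifold whose universal covering contains no compact curve.
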